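\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nla}{Assumption NLA}
\newtheorem*{loc}{Assumption LOC}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathrm{Av}_\alpha}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ob}{\bar{o}}

\title{Level Statistics, Thermalization, and Many-Body Localization in Disordered Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantum spins with random fields and otherwise arbitrary interactions. We prove that the variance of the number of levels in a microscopic window is asymptotically at least its Poisson value times the mean square of the Edwards--Anderson parameter of the eigenstates. Hence Wigner--Dyson statistics forces eigenstate thermalization. We also prove that if the eigenstates are localized and the levels do not attract, then the level statistics is Poisson. For Imbrie's spin chain at strong disorder, it follows that his assumption of limited level attraction excludes random-matrix statistics.
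\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

There are two standard tests for deciding whether a disordered many-body system is thermal or localized. One examines the eigenvectors. In a thermal phase, local observables take their equilibrium values in individual eigenstates \cite{Deutsch,Srednicki}, and in a localized phase the spins are frozen. The other examines the eigenvalues, which are expected to follow random-matrix statistics in the first case \cite{BGS} and Poisson statistics in the second. Must the two tests agree?

Much of the numerical evidence for many-body localization, and much of the evidence against it, rests on the second test \cite{OH,PH,SBPV}; see \cite{Huv} for a recent account. The rigorous theory concerns the eigenvectors and the dynamics. Imbrie \cite{Imbrie} studied the chain of $n$ spins
\begin{equation}\label{chain}
H=\sum_i h_iS^{\mathrm z}_i+\gamma\sum_i\Gamma_iS^{\mathrm x}_i+\sum_iJ_iS^{\mathrm z}_iS^{\mathrm z}_{i+1}.
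\end{equation}
Here $h_i,\Gamma_i,J_i$ are independent, lie in $[-1,1]$, and have uniformly bounded densities, and the spins outside the chain are set to $+1$. He proved that the eigenstates are localized for small $\gamma$, under the assumption of limited level attraction
\begin{equation}\label{lla}
\textbf{LLA}(\nu,C):\qquad P\Big(\min_{\alpha\ne\beta}|E_\alpha-E_\beta|<\delta\Big)\le C^n\delta^\nu\quad\text{for all $n$ and all $\delta>0$}.
\end{equation}
Both Poisson and random-matrix spectra satisfy a bound of this form, and his theorem does not say which of them occurs. Later work has established the absence of normal heat conduction without \eqref{lla} \cite{DGHP}, and slow propagation of information in the random XXZ chain in fixed energy intervals \cite{EK}. These results do not address level statistics either.

For one particle, the passage from localization to Poisson statistics is due to Molchanov and Minami \cite{Molchanov,Minami}. Their proofs write the spectrum as a union of nearly independent spectra of small boxes. This is not available for many bodies, where the energies of the boxes add, and $2^n$ levels are controlled by $O(n)$ random variables. Poisson statistics is known for classical spin systems \cite{BK}. On the thermal side, eigenstate thermalization has been proved for Wigner matrices \cite{CES}, and a similar property of eigenvectors has been used to derive universality for band matrices \cite{BEYY}. We know of no general theorem that deduces thermalization from level statistics.

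The closest work to ours is not rigorous. Chalker, Kravtsov, Lerner and Smith \cite{CLS,CKL} related spectral rigidity to eigenfunction correlations in disordered conductors by letting the potential perform a Brownian motion. Serbyn and Moore \cite{SM} applied this picture to the many-body transition.

\subsection{Results}

We work with a sequence of Hamiltonians
\begin{equation}\label{H}
H=H_0+\sum_{i=1}^m h_iO_i
\end{equation}
on $n$ spins $\frac12$, in dimension $N=2^n$. The $O_i$ are distinct Pauli strings, for instance $O_i=S^{\mathrm z}_i$, and $n\le m\le C_0n$. The $h_i$ are independent, with a common density $\rho$ that has bounded variation and does not depend on $n$. Uniform and Gaussian laws are allowed. The term $H_0$ is any Hermitian matrix, deterministic or random, that is independent of the $h_i$. No lattice structure or weak coupling is assumed.

Let $\psi_\alpha$ be an orthonormal eigenbasis, chosen as a measurable function of $H$, with eigenvalues $E_\alpha$. We write $\langle\,\cdot\,\rangle_\alpha$ for the expectation in $\psi_\alpha$, and $\Av$ for the uniform average over $\alpha$. Put
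\begin{equation}\label{q}
v_\alpha=m^{-1/2}\big(\langle O_i\rangle_\alpha\big)_{i=1}^m,\qquad q_{\alpha\beta}=v_\alpha\cdot v_\beta,\qquad q_\alpha=q_{\alpha\alpha}\in[0,1].
\end{equation}
Thus $q_\alpha$ is the Edwards--Anderson parameter of the eigenstate. It is near $1$ if the $O_i$ are frozen, and near $0$ if they take their infinite-temperature values.

For local interactions, the bulk of the spectrum has width of order $\sqrt n$. We therefore measure energies in the unit $\ell=\sqrt n/N$, and put $x_\alpha=E_\alpha/\ell$. Fix a bounded, uniformly continuous probability density $\varphi$. It plays the role of the limiting density of $E_\alpha/\sqrt n$, which is Gaussian for chains such as \eqref{chain} \cite{KLW}. For $s>0$, define the counting function and the \emph{number variance}
\begin{equation}\label{V}
\calN_s(y)=\#\{\alpha:\ Ny\le x_\alpha<Ny+s\},\qquad V_n(s)=\int\E\big(\calN_s(y)-s\varphi(y)\big)^2\,dy .
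\end{equation}
For Poisson statistics, the limit of $V_n(s)$ is $s$. For Wigner--Dyson statistics it is $o(s)$ as $s\to\infty$, a property known as spectral rigidity.

\begin{theorem}\label{th1}
For every $s>0$,
\begin{equation}\label{main}
\liminf_{n\to\infty}\left(\frac{V_n(s)}{s}-\E\,\Av\,q_\alpha^2\right)\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}[Rigidity implies thermalization]\label{co1}
Suppose that $\limsup_nV_n(s)=o(s)$ as $s\to\infty$. Then
\[
\lim_{n\to\infty}\E\,\Av\,\frac1m\sum_{i=1}^m\langle O_i\rangle_\alpha^2=0 .
\]
Suppose in addition that the $O_i$ are all the nontrivial Pauli strings supported on $k$ consecutive sites. Then, for all but a vanishing fraction of the eigenstates and of the blocks of $k$ sites, the reduced density matrix is within $o(1)$ of the infinite-temperature state.
\end{corollary}

Theorem \ref{th1} also shows that nearly frozen spins force a nearly Poissonian lower bound on the number variance. To identify the limit exactly, we need two assumptions. The first is satisfied by Poisson and by Wigner--Dyson statistics alike, so it does not prejudge the outcome.

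\begin{nla}
(No level attraction) For every $s>0$, $\limsup_nV_n(s)\le s$.
\end{nla}

The second is a weak form of localization. Write $\langle O_i;O_j\rangle_\alpha=\langle O_iO_j\rangle_\alpha-\langle O_i\rangle_\alpha\langle O_j\rangle_\alpha$.

\begin{loc}
(Frozen spins and clustering)
\begin{align}
&\lim_{\theta\to0}\ \limsup_{n\to\infty}\ \E\,\Av\,\ind\{q_\alpha<\theta\}=0,\label{frozen}\\
&\lim_{n\to\infty}\E\,\Av\,c_\alpha^2=0,\qquad\text{where}\quad c_\alpha^2=\frac1{m^2}\sum_{i,j}|\langle O_i;O_j\rangle_\alpha|^2 .\label{cluster}
\end{align}
\end{loc}

\begin{theorem}\label{th2}
Assume \textbf{NLA} and \textbf{LOC}. Then the levels near a random reference energy converge to a Poisson process. That is, for every continuous $f\ge0$ of compact support and every bounded probability density $b$ of compact support,
\begin{equation}\label{poisson}
\lim_{n\to\infty}\int b(y)\,\E\,e^{-\sum_\alpha f(x_\alpha-Ny)}\,dy=\int b(y)\exp\Big(-\varphi(y)\int(1-e^{-f(x)})\,dx\Big)dy .
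\end{equation}
\end{theorem}

Combining these theorems with \cite{Imbrie}, we obtain the level statistics of the chain.

\begin{corollary}\label{co2}
In \eqref{chain}, let each of the three families of couplings be identically distributed, and let the density of $h_i$ have bounded variation. Fix $\nu,C$. There is a $\kappa>0$ such that for $\gamma$ sufficiently small, \textbf{LLA}$(\nu,C)$ implies the following.
\begin{enumerate}
\item[(a)] For every $s>0$, $\liminf_nV_n(s)\ge(1-O(\gamma^\kappa))\,s$.
\item[(b)] If \textbf{NLA} holds as well, then the level statistics is Poisson, in the sense of \eqref{poisson}.
\end{enumerate}
\end{corollary}

A random-matrix spectrum has two basic features: small gaps are rare, and the spectrum is rigid. Part (a) shows that the strongly disordered chain cannot have both. In this form the statement requires no assumption on level statistics.

We should be clear about what is not achieved. We do not prove \textbf{LLA} or \textbf{NLA} for the chain, so unconditional localization for \eqref{chain} remains open. The thermalization in Corollary \ref{co1} concerns almost all eigenstates, not every one, and the observables that appear in $H$ with random coefficients. Theorem \ref{th1} itself has no hypothesis beyond \eqref{H}.

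\subsection{Methods}

By the Feynman--Hellmann formula, $\sqrt m\,v_\alpha$ is the gradient of $E_\alpha$ with respect to the fields. Frozen spins therefore make levels move quickly when the fields are varied. The idea of deriving level statistics from such motion goes back to Pechukas \cite{Pechukas}. The difficulty is that one cannot follow individual levels through their many avoided crossings.

For Theorem \ref{th1} we follow traces instead. As a function of each field, $\Tr e^{itH}$ is band-limited. Bernstein's inequality then bounds its Hessian by the function itself, in mean square, and the latter is the spectral form factor. On the other hand, the Hessian is the Fourier transform of a measure with values in positive matrices; this is the second-order spectral shift of Koplienko \cite{Kop}. Hence the squared norm of the Hessian, averaged over time, is a sum of nonnegative terms. We keep the diagonal terms, which give $q_\alpha^2$, and discard everything that involves transitions between eigenstates.

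For Theorem \ref{th2} we add to the fields a Gaussian noise of exponentially small size. This hardly changes their law, but it moves each level by many spacings. Clustering shows that the motion is linear, and the estimate behind Theorem \ref{th1} leads to independence of the displacements of different levels. Poisson statistics then arises as in Dobrushin's theorem on independently moving particles \cite{Dobrushin}. Invariance under random displacements has been exploited in a similar spirit for competing particle systems \cite{RA,AA}.

\section{The Number Variance}\label{s2}

In Section \ref{s21} we prove a local form of Bernstein's inequality. In Section \ref{s22} we apply it to the Hessian of the trace. Positivity is used in Section \ref{s23}, where we prove Theorem \ref{th1}. We write $\tr=N^{-1}\Tr$, and define the spectral form factor by
\[
K(t)=N^{-1}\,\E\,|\Tr e^{itH}|^2=N\,\E\,|\tr e^{itH}|^2 .
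\]
Constants $C$ may change from line to line, but never depend on $n$ or $H_0$.

\subsection{Band-Limited Functions}\label{s21}

\begin{lemma}\label{bern}
Let $G\in C_c^\infty(\R^d)$ and $\varepsilon>0$. There is a constant $C$ with the following property. Let $t\ge1$, and let $f$ be entire, with $|f(z)|\le\exp(t\sum_j|\operatorname{Im}z_j|)$. Then for every multi-index with $|a|\le2$,
\[
\|\partial^a(Gf)\|_2\le\big((1+\varepsilon)t\big)^{|a|}\,\|Gf\|_2+C .
\]
\end{lemma}

\noindent\textit{Proof.} Write $G=G_1+G_2$, where $\hat G_1$ is the restriction of $\hat G$ to $[-\varepsilon t,\varepsilon t]^d$. Since $\hat G$ decays rapidly, $G_2$ and its derivatives up to second order have $L^2$ norm at most $Ct^{-2}$. Cauchy's estimates give $|\partial^cf|\le Ct^{|c|}$ on $\R^d$ for $|c|\le2$. Hence $\|G_2f\|_2\le Ct^{-2}$ and $\|\partial^a(G_2f)\|_2\le C$.

By the Paley--Wiener theorem, $G_1f\in L^2$ has its Fourier transform supported in $[-(1+\varepsilon)t,(1+\varepsilon)t]^d$. Plancherel's theorem then gives
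\[
\|\partial^a(G_1f)\|_2\le((1+\varepsilon)t)^{|a|}\|G_1f\|_2\le((1+\varepsilon)t)^{|a|}\big(\|Gf\|_2+Ct^{-2}\big).
\]
Adding the two estimates completes the proof. \qed

\subsection{The Hessian of the Trace}\label{s22}

Fix $\delta\in(0,1)$. Since $\rho$ has bounded variation, it is approximated from below in $L^1$ by step functions. Hence there is a real $g\in C_c^\infty(\R)$ such that $g^2\le\rho$, $\int g^2\ge1-\delta$, and $\rho$ is bounded below on the support of $g$. Put
\[
\chi_i=g(h_i)^2/\rho(h_i)\in[0,1].
\]
These weights suppress fields that lie near an edge or a jump of $\rho$. The variables $\chi_i$ are independent, and $\E\chi_i\ge1-\delta$.

Let $\partial_i=\partial/\partial h_i$. By Duhamel's formula, $\partial_i\partial_j\tr e^{itH}=-t^2M_{ij}(t)$, where
\begin{equation}\label{M}
M_{ij}(t)=\int_0^1\tr\big(O_i\,e^{irtH}O_j\,e^{i(1-r)tH}\big)\,dr .
\end{equation}
We will estimate
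\[
S(t)=\frac1{m^2}\sum_{i,j}\chi_i\chi_j\,|M_{ij}(t)|^2 .
\]

\begin{lemma}\label{upper}
For all $t$, we have $S(t)\le1/m$. For $|t|\ge1$,
\begin{equation}\label{long}
\E\,S(t)\le(1+\delta)\frac{K(t)}N+C_\delta t^{-4},
\end{equation}
where $C_\delta$ depends only on $\delta$ and $\rho$.
\end{lemma}

\noindent\textit{Proof.} We have $M_{ij}=\tr(O_iB_j)$, with $\|B_j\|\le1$. The $O_i$ are orthonormal for the inner product $\tr(X^*Y)$. Bessel's inequality gives $\sum_i|M_{ij}|^2\le1$, and the first claim follows.

For \eqref{long} we may take $t\ge1$. Fix $i,j$, and condition on $H_0$ and on all the other fields. For Hermitian $X,Y$ we have $\|e^{it(X+iY)}\|\le e^{t\|Y\|}$. Therefore $f=\tr e^{itH}$, as a function of the remaining one or two fields, satisfies the hypothesis of Lemma \ref{bern}. Take $G=g(h_i)g(h_j)$ if $i\ne j$, and $G=g(h_i)$ if $i=j$. In both cases,
\[
G\,\partial_i\partial_jf=\partial_i\partial_j(Gf)-\partial_j\big((\partial_iG)f\big)-\partial_i\big((\partial_jG)f\big)+(\partial_i\partial_jG)f .
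\]
Let $\E'$ denote the conditional expectation, and put $p=(\E'|f|^2)^{1/2}$. By the choice of $g$, we have $\|Gf\|_2\le p$. If $G$ is replaced by one of its first or second derivatives, the norm is at most $Cp$. Applying Lemma \ref{bern} to the first three terms, we obtain
\[
\big(\E'\chi_i\chi_j|\partial_i\partial_jf|^2\big)^{1/2}\le\|G\,\partial_i\partial_jf\|_2\le\big((1+\varepsilon)^2t^2+Ct\big)p+C .
\]
(When $i=j$, we used $\chi_i^2\le\chi_i$.) Choose $\varepsilon$ small compared with $\delta$, divide by $t^2$, and square. For $t$ larger than some $t(\delta)$, this gives
\[
\E'\chi_i\chi_j|M_{ij}|^2\le(1+\delta)\,p^2+C_\delta t^{-4}.
\]
For $1\le t\le t(\delta)$, the same bound holds with a larger $C_\delta$, because $|M_{ij}|\le1$. Averaging over the remaining variables and over $i,j$ gives \eqref{long}. \qed

\subsection{Positivity}\label{s23}

Define the weighted overlaps
\[
\tilde q_{\alpha\beta}=\frac1m\sum_i\chi_i\langle O_i\rangle_\alpha\langle O_i\rangle_\beta .
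\]
They satisfy
\begin{equation}\label{d}
|\tilde q_{\alpha\beta}-q_{\alpha\beta}|\le D\equiv\frac1m\sum_i(1-\chi_i),\qquad\E D\le\delta .
\end{equation}
The next proposition is the basic estimate of the paper. It holds for every $n$.

\begin{proposition}\label{key}
Let $w$ be a bounded, even probability density on $\R$ such that $F(\omega)=\int e^{it\omega}w(t)\,dt$ is nonnegative. Then
\begin{equation}\label{keyeq}
\E\,\frac1N\sum_{\alpha,\beta}\tilde q_{\alpha\beta}^{\,2}\,F(E_\alpha-E_\beta)\le(1+\delta)\int_{|t|>m^{1/4}}K(t)\,w(t)\,dt+C_\delta\,\frac{N\|w\|_\infty}{m^{3/4}} .
\end{equation}
\end{proposition}

\noindent\textit{Proof.} For each pair of eigenstates, let $o_{\alpha\alpha'}\in\mathbb C^m$ be the vector with components $(\chi_i/m)^{1/2}\langle\psi_\alpha,O_i\psi_{\alpha'}\rangle$. Put $E_{\alpha\alpha'}(r)=(1-r)E_\alpha+rE_{\alpha'}$. In the eigenbasis, \eqref{M} reads
\[
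\frac{\sqrt{\chi_i\chi_j}}m\,M_{ij}(t)=\frac1N\sum_{\alpha,\alpha'}o_{\alpha\alpha'}(i)\,\overline{o_{\alpha\alpha'}(j)}\int_0^1e^{itE_{\alpha\alpha'}(r)}dr .
\]
Take the absolute square, sum over $i,j$, and integrate against $w$. The result is
\[
\int S(t)w(t)\,dt=\frac1{N^2}\sum_{\alpha,\alpha',\beta,\beta'}\big|\langle o_{\alpha\alpha'},o_{\beta\beta'}\rangle\big|^2\int_0^1\!\!\int_0^1F\big(E_{\alpha\alpha'}(r)-E_{\beta\beta'}(r')\big)\,dr\,dr' .
\]
Every term is nonnegative. Keeping only those with $\alpha'=\alpha$ and $\beta'=\beta$, we find that
\[
\frac1N\sum_{\alpha,\beta}\tilde q_{\alpha\beta}^{\,2}\,F(E_\alpha-E_\beta)\le N\int S(t)w(t)\,dt .
\]
Now apply Lemma \ref{upper}, using the bound $1/m$ for $|t|\le m^{1/4}$ and \eqref{long} for $|t|>m^{1/4}$. Both error terms are $O(N\|w\|_\infty m^{-3/4})$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{th1}.} Let $\Delta_s(x)=(1-|x|/s)_+$. We take
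\[
w(t)=\frac{\ell s}{2\pi}\left(\frac{\sin(\ell st/2)}{\ell st/2}\right)^2,\qquad F(\omega)=\Delta_s(\omega/\ell).
\]
The last term of \eqref{keyeq} is then $O(sn^{-1/4})$.

The Fourier transform of $y\mapsto\calN_s(y)$, at frequency $\sqrt n\,t$, has modulus
\[
\frac sN\,|\Tr e^{itH}|\,\left|\frac{\sin(\ell st/2)}{\ell st/2}\right| .
\]
Let $\calN_s^{>}$ be the part of $\calN_s$ with frequencies larger than $\sqrt n\,m^{1/4}$ in modulus. By Plancherel's theorem,
\[
s\int_{|t|>m^{1/4}}K(t)w(t)\,dt=\E\,\|\calN_s^{>}\|_2^2 .
\]
The corresponding part of the fixed function $s\varphi$ tends to zero in $L^2$. So the right-hand side is at most $(V_n(s)^{1/2}+o(1))^2$, and Proposition \ref{key} yields
\begin{equation}\label{overlap}
\E\,\frac1N\sum_{\alpha,\beta}\tilde q_{\alpha\beta}^{\,2}\,\Delta_s(x_\alpha-x_\beta)\le(1+\delta)^2\,\frac{V_n(s)}s+o(1).
\end{equation}
Keep the terms with $\alpha=\beta$. By \eqref{d}, $\tilde q_{\alpha\alpha}^{\,2}\ge q_\alpha^2-2D$, and hence
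\[
\E\,\Av\,q_\alpha^2\le(1+\delta)^2\,V_n(s)/s+2\delta+o(1).
\]
The left-hand side is at most $1$, and $\delta$ is arbitrary, so \eqref{main} follows. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{co1}.} Let $s\to\infty$ in \eqref{main} to obtain the first claim. For the second, note that the squared Hilbert--Schmidt distance from the reduced density matrix of a block to $2^{-k}I$ is $2^{-k}\sum_O\langle O\rangle_\alpha^2$, where $O$ runs over the nontrivial Pauli strings in the block. Each string lies in at most $k$ blocks, so the claim follows from Markov's inequality. \qed

\section{Poisson Statistics}\label{s3}

Throughout this section we assume \textbf{NLA} and \textbf{LOC}. Section \ref{s31} collects bounds on pairs of levels. In Section \ref{s32} we show that a small change of the fields moves the levels linearly. In Section \ref{s33} we prove that neighboring levels have asymptotically orthogonal velocities. Section \ref{s34} completes the proof of Theorem \ref{th2}.

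\subsection{Pairs of Levels}\label{s31}

Let $A=\int\varphi^2$, and define
\[
\Pi(s)=\frac1N\sum_{\alpha\ne\beta}\Delta_s(x_\alpha-x_\beta),\qquad P(r)=\frac1N\#\{(\alpha,\beta):\alpha\ne\beta,\ |x_\alpha-x_\beta|\le r\}.
\]
By the uniform continuity of $\varphi$, we have $\int\calN_s\varphi=s\,\Av\,\varphi(x_\alpha/N)+o(1)$. The Schwarz inequality and \textbf{NLA} then give $\E|\Av\,\varphi(x_\alpha/N)-A|\le(A/s)^{1/2}+o(1)$ for every $s$. Hence
\begin{equation}\label{dos}
\E\,|\Av\,\varphi(x_\alpha/N)-A|\to0 .
\end{equation}
Since $\|\calN_s\|_2^2=s(1+\Pi(s))$, expanding the square in \eqref{V} gives $V_n(s)=s+s\,\E\Pi(s)-s^2A+o(1)$. Also $P(r)\le2\Pi(2r)$. Thus \textbf{NLA} implies
\begin{equation}\label{pairs}
\limsup_n\E\,\Pi(s)\le sA,\qquad\limsup_n\E\,P(r)\le4Ar .
\end{equation}

We need a version that is uniform in $r$. Let $n_j$ be the number of levels in $[j,j+1)$. Then $\sum_jn_j^2\le N(1+P(1))$ and $NP(r)\le(2r+3)\sum_jn_j^2$. So for all large $n$,
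\begin{equation}\label{unif}
\E\,P(r)\le Cr\qquad\text{for all }r\ge1 .
\end{equation}

The off-diagonal terms in \eqref{overlap} show that a typical level has only a bounded number of neighbors with appreciable overlap.

\begin{lemma}\label{few}
For each $\varepsilon\in(0,1)$, there are events $\calG_\varepsilon$, depending only on the fields and with probability tending to $1$, such that for every $r>0$,
\[
\limsup_n\ \E\Big[\ind_{\calG_\varepsilon}\,\frac1N\#\{(\alpha,\beta):|x_\alpha-x_\beta|\le r,\ |q_{\alpha\beta}|>\varepsilon\}\Big]\le\frac{32}{\varepsilon^2}.
\]
Pairs with $\alpha=\beta$ are included in the count.
\end{lemma}

\noindent\textit{Proof.} Take $\delta=\varepsilon/4$ in Section \ref{s22}, and let $\calG_\varepsilon=\{D\le\varepsilon/2\}$. Its probability tends to $1$ by the law of large numbers. On this event, each pair in the count has $|\tilde q_{\alpha\beta}|>\varepsilon/2$ and $\Delta_{2r}(x_\alpha-x_\beta)\ge\frac12$. Now use \eqref{overlap} with $s=2r$, together with \textbf{NLA}. \qed

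\subsection{Displacing the Levels}\label{s32}

Fix $L\ge1$. Let $u$ be a standard Gaussian vector in $\R^m$, independent of everything else, and put
\[
W=m^{-1/2}\sum_iu_iO_i,\qquad H'=H+L\ell\,W,\qquad z_\alpha=x_\alpha+L\,u\cdot v_\alpha .
\]
Thus $z_\alpha$ is the position that first-order perturbation theory predicts for the level $x_\alpha$. Primes will denote quantities associated with $H'$.

The total variation distance between the laws of $H$ and $H'$ tends to zero. Indeed, $\|\rho-\rho(\cdot-a)\|_1\le C|a|$, and so the distance is at most $Cm\cdot L\ell\,m^{-1/2}$, which is exponentially small.

\begin{lemma}\label{match}
There are numbers $\varepsilon_n\to0$ and an injective map $\pi$, from a random set of labels of $H$ to the labels of $H'$, with the following properties. The expected fraction of labels outside the domain of $\pi$ tends to zero. For $\alpha$ in the domain,
\[
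|x'_{\pi(\alpha)}-z_\alpha|\le\varepsilon_n,\qquad|v'_{\pi(\alpha)}-v_\alpha|\le6\varepsilon_n .
\]
\end{lemma}

\noindent\textit{Proof.} We first construct approximate eigenvectors. Fix $\alpha$ and $r\ge1$. Let $Q$ be the projection onto the $\psi_\beta$ with $\beta\ne\alpha$ and $|x_\beta-x_\alpha|\le r$, and let $n_\alpha(r)$ be its rank. Put
\[
R=\sum_{\beta:\,|x_\beta-x_\alpha|>r}\frac{|\psi_\beta\rangle\langle\psi_\beta|}{x_\beta-x_\alpha},\qquad\tilde\psi=\psi_\alpha-L\,RW\psi_\alpha .
\]
Since $\langle W\rangle_\alpha=u\cdot v_\alpha$, a direct calculation gives
\begin{equation}\label{quasi}
(H'/\ell-z_\alpha)\tilde\psi=L\,QW\psi_\alpha-L^2(W-u\cdot v_\alpha)RW\psi_\alpha .
\end{equation}

The matrix $\big(\langle O_i;O_j\rangle_\alpha\big)_{i,j}$ has norm at most $mc_\alpha$. It is the sum over $\beta\ne\alpha$ of the positive rank-one matrices with entries $\langle\psi_\alpha,O_i\psi_\beta\rangle\langle\psi_\beta,O_j\psi_\alpha\rangle$. Hence $m^{-1}\sum_i|\langle\psi_\beta,O_i\psi_\alpha\rangle|^2\le c_\alpha$ for each $\beta\ne\alpha$. Averaging over $u$, we obtain
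\[
\E_u\|QW\psi_\alpha\|^2\le n_\alpha(r)\,c_\alpha,\qquad\E_u\|RW\psi_\alpha\|^2\le r^{-2}.
\]
Next, write $(W-u\cdot v_\alpha)RW\psi_\alpha=m^{-1}\sum_{i,j}u_iu_j\xi_{ij}$, where $\xi_{ij}=(O_i-\langle O_i\rangle_\alpha)RO_j\psi_\alpha$ has norm at most $2/r$. Wick's rule has three pairings, so
\[
\E_u\|(W-u\cdot v_\alpha)RW\psi_\alpha\|^2\le12\,r^{-2}.
\]

Regard $\alpha$ as uniformly random. Then $n_\alpha(r)$ has bounded mean by \eqref{unif}, and $c_\alpha\to0$ in probability by \eqref{cluster}. Fix $\varepsilon<\frac1{10}$, and let $n\to\infty$ and then $r\to\infty$. With probability tending to $1$, we have $\|\tilde\psi-\psi_\alpha\|\le\varepsilon$, and the norm of \eqref{quasi} is at most $\varepsilon^2$. In that case,
\begin{equation}\label{near}
\operatorname{dist}\big(\psi_\alpha,\ \operatorname{span}\{\psi'_\beta:|x'_\beta-z_\alpha|\le\varepsilon\}\big)\le2\varepsilon .
\end{equation}
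This statement does not involve $r$. So it holds for all but an expected fraction $o(1)$ of the labels.

Call a level of $H'$ crowded if another level lies within $2\varepsilon$ of it. By \eqref{pairs} and the closeness of the two laws, the expected fraction of crowded levels is at most $8A\varepsilon+o(1)$. Suppose that \eqref{near} holds and that the span has dimension at least two. Then $\psi_\alpha$ has more than half of its weight on crowded levels. The $\psi_\alpha$ are orthonormal, so the number of such $\alpha$ is at most twice the number of crowded levels.

For every other $\alpha$ satisfying \eqref{near}, the span contains exactly one eigenvector. Let $\pi(\alpha)$ be its label. Up to a phase, $\|\psi'_{\pi(\alpha)}-\psi_\alpha\|\le3\varepsilon$, and so $|v'_{\pi(\alpha)}-v_\alpha|\le6\varepsilon$. The map $\pi$ is injective, because two orthogonal vectors cannot both be this close to one line. Finally, let $\varepsilon=\varepsilon_n$ tend to zero slowly enough. \qed

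\subsection{Vanishing of the Overlaps}\label{s33}

We now compare the numbers of close pairs before and after the displacement. The displaced pairs with small overlap turn out to supply all the close pairs that \textbf{NLA} allows. This leaves no room for any others.

We use cutoffs $B,L,\varepsilon,\lambda,\theta$, and take limits in the order
\begin{equation}\label{order}
n\to\infty,\quad B\to\infty,\quad L\to\infty,\quad\varepsilon\to0,\quad\lambda\to\infty,\quad\theta\to0 .
\end{equation}
We write $\ob$ for a deterministic quantity whose absolute value has iterated upper limit zero. As before, $o(1)$ refers to $n\to\infty$ alone.

On the event $\calG_\varepsilon$, let $\calA$ be the set of labels with $q_\alpha\ge\theta$ and $n_\alpha(\lambda L)\le B$. Off this event, let $\calA$ be empty. By \eqref{frozen}, \eqref{unif} and Markov's inequality,
\begin{equation}\label{missing}
\E\,(1-|\calA|/N)=\ob .
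\end{equation}
Let $k_\alpha$ be the centered Gaussian density of variance $L^2q_\alpha$. Given $H$, the expected density of the points $z_\alpha$, $\alpha\in\calA$, at the location $Ny$ is
\[
\Lambda(y)=\sum_{\alpha\in\calA}k_\alpha(Ny-x_\alpha).
\]

\begin{proposition}\label{orth}
For all $s,\eta>0$, the quantity
\[
\Pi_\eta(s)=\frac1N\sum_{\alpha\ne\beta}\Delta_s(x_\alpha-x_\beta)\,\ind\{|q_{\alpha\beta}|>\eta\}
\]
satisfies $\E\,\Pi_\eta(s)\to0$. Furthermore, $\E\|\Lambda-\varphi\|_2^2=\ob$.
\end{proposition}

\noindent\textit{Proof.} We may assume that $\varepsilon<\frac12\min(\eta,\theta)$. We have $\int\Lambda\varphi=N^{-1}\sum_{\alpha\in\calA}\varphi(x_\alpha/N)+o(1)$. Therefore \eqref{dos} and \eqref{missing} give
\begin{equation}\label{L2}
\E\|\Lambda\|_2^2=A+\E\|\Lambda-\varphi\|_2^2+\ob .
\end{equation}
On the other hand, $\|\Lambda\|_2^2=N^{-1}\sum_{\alpha,\beta\in\calA}G_{\alpha\beta}$, where
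\[
G_{\alpha\beta}=(k_\alpha*k_\beta)(x_\alpha-x_\beta)\le(4\pi\theta L^2)^{-1/2}\exp\big(-(x_\alpha-x_\beta)^2/4L^2\big).
\]

Call a pair $\alpha,\beta\in\calA$ regular if $|x_\alpha-x_\beta|\le\lambda L$ and $|q_{\alpha\beta}|\le\varepsilon$. Then $\alpha\ne\beta$, since $q_\alpha\ge\theta$. Each label has at most $B$ regular partners. By Lemma \ref{few} and \eqref{unif}, the other pairs contribute to $\E\|\Lambda\|_2^2$ at most
\[
C\theta^{-1/2}\Big(\frac1{L\varepsilon^2}+\sum_{j\ge\lambda-1}(j+1)e^{-j^2/4}\Big)+o(1)=\ob .
\]

Consider a regular pair. Given $H$, the difference $z_\alpha-z_\beta$ is Gaussian, with mean $x_\alpha-x_\beta$ and variance $L^2(q_\alpha+q_\beta-2q_{\alpha\beta})$. This variance differs from that of $k_\alpha*k_\beta$ by a relative amount at most $\varepsilon/\theta$. Hence the density of $z_\alpha-z_\beta$ on $[-s,s]$ is at least $G_{\alpha\beta}\exp(-C_{s,\lambda,\theta}(\varepsilon+1/L))$. Since $\int\Delta_s=s$, we obtain
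\begin{equation}\label{lower}
\E\,\frac1N\sum_{\mathrm{regular}}\Delta_s(z_\alpha-z_\beta)\ge(1-\ob)\,s\,\big(\E\|\Lambda\|_2^2-\ob\big).
\end{equation}

To bound the same sum from above, introduce the bounded functional
\[
\Phi(H)=\frac1N\sum_\alpha\min\Big\{B,\ \sum_{\beta\ne\alpha}\Delta_s(x_\alpha-x_\beta)\,\ind\{|q_{\alpha\beta}|\le\eta\}\Big\}.
\]
Apply Lemma \ref{match}. There are at most $B$ partners per label, so the regular pairs with an unmatched member contribute $o(1)$ to the left-hand side of \eqref{lower}. A matched regular pair is mapped to a pair of levels of $H'$ whose separation is $z_\alpha-z_\beta+O(\varepsilon_n)$, and whose overlap is at most $\varepsilon+12\varepsilon_n\le\eta$ in modulus. So the left-hand side of \eqref{lower} is at most $\E\,\Phi(H')+o(1)$. By the closeness of the two laws and \eqref{pairs},
\[
\E\,\Phi(H')=\E\,\Phi(H)+o(1)\le sA-\E\,\Pi_\eta(s)+o(1).
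\]
Combining this with \eqref{L2} and \eqref{lower}, we conclude that
\[
s\,\E\|\Lambda-\varphi\|_2^2+\E\,\Pi_\eta(s)\le\ob .
\]
Both terms are nonnegative, and the second does not depend on the cutoffs. This proves both claims. \qed

\subsection{Conclusion of Proof}\label{s34}

\noindent\textit{Proof of Theorem \ref{th2}.} Let $\hat\E$ denote the expectation over all the randomness and over $y$, which is taken independent with density $b$. We make repeated use of the bound
\begin{equation}\label{yav}
\int b(y)\,|F(x-Ny)|\,dy\le\|b\|_\infty\|F\|_1/N ,
\end{equation}
valid for any $F\in L^1$ and any $x$.

The left-hand side of \eqref{poisson} changes by $o(1)$ if $H$ is replaced with $H'$. By Lemma \ref{match}, \eqref{missing} and \eqref{yav},
\[
\hat\E\,\Big|\sum_\alpha f(x'_\alpha-Ny)-\sum_{\alpha\in\calA}f(z_\alpha-Ny)\Big|=\ob .
\]
So it suffices to evaluate $\hat\E\exp(-\sum_{\alpha\in\calA}f(z_\alpha-Ny))$.

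We claim that, with an error $o(1)$, the displacements $z_\alpha-x_\alpha$ may be replaced with variables that are independent given $H$, with the same densities $k_\alpha$. Let $f$ be supported in $[-r_0,r_0]$. For either choice of displacements, \eqref{yav} shows that the labels with $|x_\alpha-Ny|>r$ contribute to the exponent a mean of at most
\[
\|b\|_\infty\|f\|_1\,P\big(L|u_1|>r-r_0\big).
\]
This tends to zero as $r\to\infty$, uniformly in $n$.

Now fix $r$. The number of labels with $|x_\alpha-Ny|\le r$ has mean at most $2r\|b\|_\infty$. The mean number of pairs of distinct such labels with $|q_{\alpha\beta}|>\eta$ is at most $4r\|b\|_\infty\E\,\Pi_\eta(4r)$. By Proposition \ref{orth}, this tends to zero for every $\eta$. Thus the remaining displacements form a Gaussian vector whose dimension is bounded in probability, and whose off-diagonal covariances $L^2q_{\alpha\beta}$ tend to zero in probability. Since $f$ is uniformly continuous, the claim follows.

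With independent displacements, the expectation given $H$ and $y$ equals $\prod_{\alpha\in\calA}(1-p_\alpha)$, where
\[
p_\alpha=\int(1-e^{-f(x)})\,k_\alpha(Ny+x-x_\alpha)\,dx\le\frac{\|f\|_1}{L\sqrt\theta}=\ob .
\]
Furthermore,
\[
\sum_{\alpha\in\calA}p_\alpha=\int(1-e^{-f(x)})\,\Lambda(y+x/N)\,dx .
\]
By Proposition \ref{orth}, this sum differs from $\varphi(y)\int(1-e^{-f})$ by $\ob$ in $\hat\E$-mean. Finally, $|\prod(1-p_\alpha)-\exp(-\sum p_\alpha)|\le\sum p_\alpha^2$, whose mean is $\ob$. Hence the two sides of \eqref{poisson}, before the limit is taken, differ by $\ob$. Neither side depends on the cutoffs, so the difference tends to zero with $n$. \qed

\section{The Spin Chain}\label{s4}

The chain \eqref{chain} has the form \eqref{H}, with $m=n$ and $O_i=S^{\mathrm z}_i$. We use the following result, which is part of \cite[Theorem 1.1]{Imbrie}. For fixed $\nu,C$, there are $\kappa,c>0$ such that for $\gamma$ sufficiently small, \textbf{LLA}$(\nu,C)$ implies
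\begin{align}
\E\,\Av\,|\langle S^{\mathrm z}_i\rangle_\alpha|&\ge1-O(\gamma^\kappa),\label{I1}\\
\E\,\Av\,|\langle S^{\mathrm z}_i;S^{\mathrm z}_j\rangle_\alpha|&\le(\gamma^\kappa)^{1+c(\log(|i-j|/8\,\vee\,1))^2},\label{I2}
\end{align}
uniformly in the sites and in the volume.

For part (b) of Corollary \ref{co2}, we also use the description of resonant blocks from which \eqref{I1} is derived \cite[Sections 4.2.4, 4.4, 4.5]{Imbrie}. The blocks are formed in steps $k=1,2,\ldots$, and have three properties:
\begin{enumerate}
\item[(i)] If $i$ lies in no block, then $|\langle S^{\mathrm z}_i\rangle_\alpha|\ge1-O(\gamma^{19/20})$ for every $\alpha$.
\item[(ii)] A block formed in step $k$ covers a given site with probability at most $p_k$, where $\sum_kp_k=O(\gamma^\kappa)$.
\item[(iii)] The event in (ii) depends only on the couplings within a distance of the site that is determined by $k$.
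\end{enumerate}

\noindent\textit{Proof of Corollary \ref{co2}.} By Jensen's inequality and \eqref{I1},
\[
\E\,\Av\,q_\alpha^2\ge\Big(\frac1n\sum_i\E\,\Av\,|\langle S^{\mathrm z}_i\rangle_\alpha|\Big)^4\ge1-O(\gamma^\kappa).
\]
So (a) follows from Theorem \ref{th1}.

For (b), we verify \textbf{LOC}. The connected correlations are bounded by $1$, so \eqref{I2} implies \eqref{cluster}. To prove \eqref{frozen}, take $\gamma$ so small that $\sum_kp_k\le\frac14$, and fix $k_0$. By (ii), (iii) and Chebyshev's inequality, the blocks formed up to step $k_0$ cover at most $n/3$ sites, with probability tending to $1$. By Markov's inequality, the later blocks cover more than $n/6$ sites with probability at most $6\sum_{k>k_0}p_k$. Since $k_0$ is arbitrary, the probability that half of the sites or more lie in no block tends to $1$. On this event, (i) gives $q_\alpha\ge\frac13$ for every $\alpha$. Thus \eqref{frozen} holds, and Theorem \ref{th2} applies. \qed

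\appendix
\section{Index of Notation}

\begin{list}{}{\setlength{\leftmargin}{0.2in}\setlength{\itemindent}{-0.2in}\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}}
\item $N$, dimension; $m$, number of random terms; $O_i$, $h_i$, $\rho$: near \eqref{H}.
\item $v_\alpha$, velocity of a level; $q_{\alpha\beta}$, overlap; $q_\alpha$, Edwards--Anderson parameter: \eqref{q}.
\item $\ell$, unit of energy; $x_\alpha$, rescaled level; $\varphi$, density of states: above \eqref{V}.
\item $\calN_s$, counting function; $V_n(s)$, number variance: \eqref{V}.
\item $c_\alpha$, size of the connected correlations: \eqref{cluster}.
\item $K(t)$, spectral form factor: start of Section \ref{s2}.
\item $\chi_i$, weights; $M_{ij}$, $S(t)$, Hessian and its squared norm: Section \ref{s22}.
\item $\tilde q_{\alpha\beta}$, weighted overlap; $\Delta_s$, triangular kernel: Section \ref{s23}.
\item $A$, $\Pi(s)$, $P(r)$, $\calG_\varepsilon$: Section \ref{s31}.
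\item $H'$, perturbed Hamiltonian; $z_\alpha$, predicted position; $n_\alpha(r)$, number of neighbors: Section \ref{s32}.
\item $\ob$, vanishing in the limit \eqref{order}; $\calA$, retained labels; $\Lambda$, their smoothed density: Section \ref{s33}.
\end{list}

\end{document}
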